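\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, total={6.8in, 8in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{\textbf{Main Problem}}

\newcommand*{\im}{\operatorname{im}}
\newcommand*{\Hom}{\operatorname{Hom}}
\newcommand*{\End}{\operatorname{End}}
\newcommand*{\Tor}{\operatorname{Tor}}
\newcommand*{\Ext}{\operatorname{Ext}}
\newcommand*{\Ind}{\operatorname{Ind}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\slt}{\mathfrak{sl}_2}

\title{On the homology of partial representations of Hopf algebras}
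\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the partial (co)homology of a Hopf algebra can be recovered from its classical (co)homology. We show that partial homology is naturally the homology of the standard dilation if and only if the dilation functor is exact, and that this holds for all pointed and all cocommutative Hopf algebras. It fails in general: using translation functors on category $\OO$, we prove that the dilation functor of $\OO(SL_2)$ is not exact, whatever the ground field. This answers a question of Alves, Batista and Vercruysse. Our main result settles the problem for commutative Hopf algebras in characteristic zero. For an affine algebraic group $G$, the dilation functor of $\OO(G)$ is exact if and only if $G^{0}$ is solvable. In that case the partial cohomological dimension of $\OO(G)$ is $\dim G$. Otherwise, some partial module has nonzero homology in every positive degree.
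\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A partial representation describes what remains of a representation after it is compressed to a subspace that need not be invariant. Alves, Batista and Vercruysse extended this notion from groups to Hopf algebras in \cite{ABV1}. In \cite{ABV2} they proved that every partial module $M$ over a Hopf algebra $H$ is cut out by a projection from a smallest $H$-module $D(M)$, its \textit{standard dilation}. To use dilations in homological algebra, one needs to know whether the functor $D$ is exact. This question was left open in \cite[Remark 5.3]{ABV2}, where exactness is checked for two Hopf algebras, of dimensions two and four.

The (co)homology of partial representations was introduced for groups in \cite{AAR}, \cite{ADK} and for cocommutative Hopf algebras in \cite{DJ}. It enters the computation of the Hochschild (co)homology of partial smash products. Jerez \cite{Jer} proved that $D$ is exact for group algebras. He deduced that partial group homology is the homology of the dilation, obtained a cohomological counterpart for countable groups, and suggested that his methods should reach a large class of Hopf algebras. Batista, Hautekiet and Vercruysse \cite[Section 4]{BHV} later proved exactness for pointed Hopf algebras with finitely many grouplike elements in characteristic zero. We know of no earlier example in which exactness fails. This leads to the following problem.

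\begin{problem}
For which Hopf algebras $H$ is the dilation functor exact? When does the classical (co)homology of $H$ compute its partial (co)homology?
\end{problem}

We prove that $D$ is exact if and only if there is a natural isomorphism
\[
H^{par}_\bullet(H,M)\cong H_\bullet(H,D(M)),
\]
and that this holds for every pointed and every cocommutative Hopf algebra over any field. On the other hand, we show that the question of \cite{ABV2} has a negative answer over every field. For commutative Hopf algebras in characteristic zero we solve the problem completely. If $G$ is an affine algebraic group with identity component $G^0$, then $D$ is exact for $\OO(G)$ precisely when $G^0$ is solvable, and the partial cohomological dimension is
\[
cd^{par}(\OO(G))=\begin{cases}\dim G&\text{if $G^0$ is solvable,}\\ \infty&\text{otherwise.}\end{cases}
\]
In the second case a single partial module has nonzero homology in all positive degrees. The classical homology of $\OO(G)$ vanishes above degree $\dim G$, so no other notion of globalization can restore the isomorphism above. In particular, the Hopf algebra analogue of \cite[Conjecture D]{ADK} fails already for $\OO(SL_2)$.

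The counterexamples come from Lie theory. The projection onto a block of category $\OO$ turns out to define a partial representation of $\OO(G)$. For the singular block of $\slt$, the resulting partial modules do not see finite-dimensional representations, although these occur as subquotients after translation out of the wall. The facts about translation functors that we use are classical \cite{BG}, \cite{Hum}.

The first section recalls partial representations, dilations and partial (co)homology. We refer to \cite{Mon} for Hopf algebras and to \cite{Wei} for homological algebra.

In the second section we realize the algebra $H_{par}$ as a corner of an ordinary smash product, built from the $H$-module algebra freely generated by a central idempotent. This gives a common description of $D$ and of the globalization functor of \cite{Jer}.

The third section contains the positive results. Theorem~\ref{t:criterion} characterizes exactness by the existence of local units, Theorem~\ref{t:cohomology} treats cohomology, and Theorem~\ref{t:positive} verifies the criterion for the classes mentioned above.

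The fourth section is the core of the paper. Theorem~\ref{t:negative} constructs the partial modules with homology in all positive degrees, also for quantized coordinate rings and free quantum groups. The classification is Theorem~\ref{t:main}.

\section{Preliminaries}

Throughout, $K$ is a field and $H$ is a Hopf algebra over $K$ with counit $\epsilon$, antipode $S$ and comultiplication $h\mapsto h_1\otimes h_2$. All Hopf algebras, including Hopf subalgebras, are assumed to have bijective antipode. This is automatic in the commutative, cocommutative and pointed cases. Modules are left modules unless stated otherwise.

\subsection{Partial representations and dilations}

\begin{definition}[\cite{ABV1}]
A \textbf{partial representation} of $H$ in a unital algebra is a linear map $\pi$ from $H$ to that algebra such that $\pi(1)=1$ and, for all $h,l\in H$,
\begin{align*}
\pi(l)\pi(h_1)\pi(S(h_2))&=\pi(lh_1)\pi(S(h_2)), & \pi(h_1)\pi(S(h_2))\pi(l)&=\pi(h_1)\pi(S(h_2)l),\\
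\pi(l)\pi(S(h_1))\pi(h_2)&=\pi(lS(h_1))\pi(h_2), & \pi(S(h_1))\pi(h_2)\pi(l)&=\pi(S(h_1))\pi(h_2l).
\end{align*}
A \textbf{partial module} is a vector space $M$ with a partial representation of $H$ in $\End_K(M)$.
\end{definition}

There is a universal partial representation $h\mapsto[h]$ in an algebra $H_{par}$, so partial modules are the same as $H_{par}$-modules. We denote by $A$ the subalgebra of $H_{par}$ generated by the elements $[h_1][S(h_2)]$, $h\in H$.

Let $N$ be an $H$-module. A linear projection $T:N\to N$ satisfies the \textbf{$c$-condition} if it commutes with the operators $T_h:=h_1\,T\,S(h_2)$ for all $h\in H$.

For a partial module $M$, let $H$ act on $\Hom_K(H,M)$ by $(lf)(h)=f(hl)$, and define $\varphi:M\to\Hom_K(H,M)$ by $\varphi(m)(h)=[h]m$. The \textbf{standard dilation} of $M$ is the $H$-submodule
\[
D(M):=H\varphi(M)\subseteq\Hom_K(H,M).
\]
It is immediate from this definition that $D$ is a functor which preserves injections and surjections.

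\begin{theorem}[{\cite[Proposition 3.3 and Theorem 4.3]{ABV2}}]\label{t:ABV}
\leavevmode
\begin{enumerate}[(i)]
\item If a projection $T$ on an $H$-module $N$ satisfies the $c$-condition, then $T(N)$ is a partial module with $[h]n=T(hn)$.
\item For every partial module $M$, the map $f\mapsto\varphi(f(1))$ is a projection on $D(M)$ satisfying the $c$-condition, and $\varphi$ is an isomorphism of partial modules from $M$ onto its image.
\end{enumerate}
\end{theorem}

\subsection{Homology of partial representations}

The classical homology and cohomology of $H$ are $H_\bullet(H,X):=\Tor^H_\bullet(K,X)$ for a left module $X$ and $H^\bullet(H,X):=\Ext_H^\bullet(K,X)$ for a right module $X$. In the partial theory the trivial module is replaced by $A$, the base of the Hopf algebroid $H_{par}$ \cite{ABV1}. We regard $A$ as a right $H_{par}$-module by
\begin{equation}\label{eq:right}
a\triangleleft[h]=[S^{-1}(h_2)]\,a\,[h_1].
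\end{equation}
That this is a module structure also follows from the proof of Proposition~\ref{p:corner}.

\begin{definition}
The \textbf{partial homology} of $H$ with coefficients in a left $H_{par}$-module, and the \textbf{partial cohomology} with coefficients in a right $H_{par}$-module, are
\[
H_\bullet^{par}(H,M):=\Tor_\bullet^{H_{par}}(A,M),\qquad H^\bullet_{par}(H,M):=\Ext^\bullet_{H_{par}}(A,M).
\]
We write $cd(H)$ for the projective dimension of the right $H$-module $K$, and $cd^{par}(H)$ for that of the right $H_{par}$-module $A$.
\end{definition}

For group algebras these are the definitions used in \cite{Jer}, and for cocommutative Hopf algebras they are those of \cite{DJ}.

\section{Partial modules and central idempotents}

A central idempotent in an $H$-module algebra gives rise to a partial action \cite{AB}. In this section we show that the universal example of this construction governs all partial modules. For related Morita contexts, see \cite{AB} and \cite[Section 5]{ABV2}.

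\subsection{The universal central idempotent}

The tensor algebra of the left regular module $H$ is an $H$-module algebra. Write $e$ for its generator $1_H$ of degree one, so that the elements of degree one are the $h\cdot e$. Let $B=B(H)$ be the quotient by the smallest $H$-stable ideal that contains
\[
e^2-e\qquad\text{and}\qquad e(h\cdot e)-(h\cdot e)e\quad(h\in H).
\]
Then $e$ is a central idempotent of $B$. If $f$ is a central idempotent of an $H$-module algebra $B'$, there is a unique morphism of $H$-module algebras $B\to B'$ with $e\mapsto f$.

Set $R:=B\#H$. In $R$ we have
\begin{equation}\label{eq:smash}
hb=(h_1\cdot b)h_2,\qquad bh=h_2\,(S^{-1}(h_1)\cdot b),\qquad h\cdot b=h_1\,b\,S(h_2),
\end{equation}
and both multiplication maps $B\otimes H\to R$ and $H\otimes B\to R$ are bijective. By the last formula, $R$ is generated by $H$ and $e$.

\begin{lemma}\label{l:modules}
An $R$-module is the same thing as an $H$-module $N$ with a projection $T$ satisfying the $c$-condition, where $T$ is the action of $e$.
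\end{lemma}
\begin{proof}
On an $R$-module, $T_h$ is the action of $h\cdot e$, which commutes with $e$. Conversely, let $(N,T)$ be given. The algebra $\End_K(N)$ is an $H$-module algebra under $h\cdot f=h_1fS(h_2)$. The operators $T_h=h\cdot T$ generate an $H$-stable subalgebra in which $T$ is central. Hence there is a morphism of $H$-module algebras $B\to\End_K(N)$ with $e\mapsto T$. Since $hf=(h_1\cdot f)h_2$ in $\End_K(N)$, it extends to $R$.
\end{proof}

\begin{proposition}\label{p:corner}
The assignment $[h]\mapsto ehe$ defines an isomorphism $H_{par}\cong eRe$ which maps $A$ onto $eB$. With these identifications:
\begin{enumerate}[(i)]
\item $Re\cong H\otimes A$ as $H$-$A$-bimodules, and $H_{par}$ is projective as a right $A$-module;
\item $K\otimes_HRe\cong A$ as right $H_{par}$-modules, and the subalgebra $A$ acts on this module by right multiplication.
\end{enumerate}
\end{proposition}
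\begin{proof}
Apply Theorem~\ref{t:ABV}(i) to $N=R$. Since $eRe$ acts faithfully on $eR$, we obtain an algebra map $\psi:H_{par}\to eRe$ with $\psi([h])=ehe$. It is surjective because $H$ and $e$ generate $R$. By Theorem~\ref{t:ABV}(ii) and Lemma~\ref{l:modules}, $D(H_{par})$ is an $R$-module in which $\psi(z)\varphi(1)=\varphi(z)$ for all $z\in H_{par}$. Hence $\psi$ is injective. Moreover, $\psi([h_1][S(h_2)])=e(h\cdot e)$, and these elements generate $eB$.

The bijection $H\otimes B\to R$ restricts to a bijection $H\otimes A\to Re$. The right $A$-module $eRe$ is a direct summand of the free module $Re$, which gives (i). It follows that $K\otimes_HRe=A$ as right $A$-modules. For $a\in A$, by \eqref{eq:smash}, the element $a\,ehe=h_2(S^{-1}(h_1)\cdot a)e$ has image
\[
e\,(S^{-1}(h)\cdot a)=[S^{-1}(h_2)]\,a\,[h_1]
\]
in $A$. This is \eqref{eq:right}.
\end{proof}

\subsection{Globalization of partial modules}

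Let $I=I(H)$ be the ideal of $B$ generated by $H\cdot e$. It is $H$-stable, so \eqref{eq:smash} gives
\[
J:=ReR=HI=IH.
\]
For an $R$-module $N$ we have $IN=JN=HeN$, since $Re=HeB$. We set
\[
t(N):=\{n\in N: In=0\}=\{n\in N:Jn=0\}.
\]
This is the largest $R$-submodule of $N$ killed by $e$. Since $e$ is idempotent, $t(N/t(N))=0$.

\begin{lemma}\label{l:dilation}
If $N$ is an $R$-module with $IN=N$, then $D(eN)\cong N/t(N)$, naturally in $N$.
\end{lemma}
\begin{proof}
The map $N\to\Hom_K(H,eN)$ that sends $n$ to $h\mapsto ehn$ is $H$-linear and restricts to $\varphi$ on $eN$. Since $N=HeN$, its image is $D(eN)$. Its kernel contains $t(N)$. Conversely, if $eHn=0$, then $Hn$ is stable under $H$ and $e$, so it is an $R$-submodule killed by $e$, and $n\in t(N)$.
\end{proof}

\begin{definition}
The \textbf{globalization functor} and its derived functors are
\[
\Lambda(M):=Re\otimes_{H_{par}}M,\qquad \Lambda_n(M):=\Tor_n^{H_{par}}(Re,M).
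\]
\end{definition}

We have $e\Lambda(M)=M$ and $I\Lambda(M)=\Lambda(M)$. By Lemma~\ref{l:dilation} there is a natural exact sequence
\begin{equation}\label{eq:LD}
0\to t(\Lambda(M))\to\Lambda(M)\to D(M)\to0.
\end{equation}
For an $R$-module $N$, multiplication gives a natural map $\mu_N:\Lambda(eN)\to N$. Its image is $IN$. Its kernel is killed by $e$, since $\mu_N$ restricts to the identity of $eN$.

\begin{lemma}\label{l:induced}
Let $Z$ be an $A$-module, and let $N$ be a direct summand of the $R$-module $Re\otimes_AZ$. Then:
\begin{enumerate}[(i)]
\item $\mu_N$ is an isomorphism;
\item $\Lambda_n(eN)=0$ and $H_n^{par}(H,eN)=0$ for all $n\geq1$;
\item $t(N)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three assertions pass to direct summands, so we may assume that $N=Re\otimes_AZ$. Then $eN=H_{par}\otimes_AZ$, which gives (i). Since $H_{par}$ is a projective right $A$-module,
\[
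\Tor_n^{H_{par}}(Y,H_{par}\otimes_AZ)\cong\Tor_n^A(Y,Z)
\]
for every right $H_{par}$-module $Y$. Both $Y=Re$ and $Y=A$ are free over $A$, and (ii) follows.

For (iii), identify $N$ with $H\otimes Z$. The action of $B$ is $b(h\otimes z)=h_2\otimes(S^{-1}(h_1)\cdot b)z$. Therefore the coaction
\[
N\to N\otimes H,\qquad h\otimes z\mapsto(h_1\otimes z)\otimes h_2,
\]
is $B$-linear, where $B$ acts on the first factor. We write it as $x\mapsto x_0\otimes x_1$. In particular, it maps $t(N)$ into $t(N)\otimes H$. For $x=h\otimes z$ we have
\[
x_2\,e\,S^{-1}(x_1)\,x_0=h_3\,e\,S^{-1}(h_2)h_1(1\otimes z)=he(1\otimes z)=x,
\]
so the two ends agree for every $x\in N$. If $x\in t(N)$, the left-hand side is zero, because $eH\,t(N)=0$.
\end{proof}

\begin{remark}
By Lemma~\ref{l:induced} and \eqref{eq:LD}, $Re\cong D(H_{par})$. Thus $\Lambda$ is the secondary dilation of \cite[Section 5]{ABV2}. For a group algebra it is the universal globalization of \cite{Jer}.
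\end{remark}

\section{A globalization problem for partial Hopf (co)homology}

\subsection{Partial homology}

\begin{proposition}\label{p:spectral}
For every partial module $M$ there is a natural first quadrant spectral sequence
\[
E^2_{p,q}=H_p(H,\Lambda_q(M))\Rightarrow H^{par}_{p+q}(H,M).
\]
In particular, $H_0^{par}(H,M)\cong K\otimes_H\Lambda(M)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{p:corner}, the functor $A\otimes_{H_{par}}-$ is the composite of $\Lambda$ and $K\otimes_H-$, and $\Lambda$ sends projective $H_{par}$-modules to projective $H$-modules. Now apply the Grothendieck spectral sequence \cite[Corollary 5.8.4]{Wei}.
\end{proof}

In the next theorem, the equivalence of (a) and (b) is essentially part of \cite[Proposition 5.2]{ABV2}, and the passage to (d) extends the argument of \cite{Jer}.

\begin{theorem}\label{t:criterion}
For a Hopf algebra $H$ the following statements are equivalent:
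\begin{enumerate}[(a)]
\item the dilation functor $D$ is exact;
\item the map $\Lambda(M)\to D(M)$ is an isomorphism for every partial module $M$;
\item $I$ has left local units, that is, for all $x_1,\dots,x_r\in I$ there exists $u\in I$ with $ux_i=x_i$ for all $i$;
\item for each $n\geq0$ there is an isomorphism $H_n^{par}(H,M)\cong H_n(H,D(M))$, natural in $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Leftrightarrow$(b). By Lemma~\ref{l:induced}(iii) and \eqref{eq:LD}, the map $\Lambda\to D$ is an isomorphism on free modules. If $D$ is exact, both functors are right exact, and a free presentation of $M$ gives (b). Conversely, $\Lambda$ is right exact and $D$ preserves injections, so (b) implies (a).

(b)$\Rightarrow$(c). Let $N$ be an $R$-module with $IN=N$. The kernel of the surjection $\mu_N$ lies in $t(\Lambda(eN))$, which is zero by (b). Hence
\begin{equation}\label{eq:mu}
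\mu_N\text{ is an isomorphism and }t(N)=0.
\end{equation}
Let $x=(x_1,\dots,x_r)\in I^{\oplus r}$ and take $N=J^{\oplus r}/Jx$. Then $IN=N$ because $J^2=J$, and the class of $x$ lies in $t(N)$. Thus $x=vx$ for some $v\in J=HI$. The map $\epsilon\otimes\mathrm{id}:R=H\otimes B\to B$ is right $B$-linear, so the image $u\in I$ of $v$ satisfies $ux_i=x_i$.

(c)$\Rightarrow$(b). Since $\Lambda(M)=I\Lambda(M)$, condition (c) gives $n\in In$ for every $n\in\Lambda(M)$. Hence $t(\Lambda(M))=0$.

(a)$\Rightarrow$(d). The functor $\Lambda\cong D$ is exact, so the spectral sequence of Proposition~\ref{p:spectral} collapses.

(d)$\Rightarrow$(a). Let $M$ be a partial module and $N=D(M)$. Let $H$ act diagonally on $N\otimes H$, and let $B$ act on the first factor. This defines an $R$-module with
\[
I(N\otimes H)=N\otimes H,\qquad t(N\otimes H)=0,\qquad e(N\otimes H)=M\otimes H.
\]
By Lemma~\ref{l:dilation}, $D(M\otimes H)\cong N\otimes H$. The map $n\otimes h\mapsto S^{-1}(h)n$ induces an isomorphism $K\otimes_H(N\otimes H)\cong N$, with inverse induced by $n\mapsto n\otimes1$. Hence (d) gives natural isomorphisms of vector spaces
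\[
D(M)\cong H_0(H,D(M\otimes H))\cong H_0^{par}(H,M\otimes H).
\]
The last term is right exact in $M$. Since $D$ preserves injections, it is exact.
\end{proof}

We say that $H$ has \textbf{exact dilation} if it satisfies the conditions of Theorem~\ref{t:criterion}.

\subsection{Partial cohomology}

The following theorem extends the result of \cite{Jer} on countable groups. Its first step is the standard argument showing that a countably generated pure ideal is projective.

\begin{theorem}\label{t:cohomology}
Suppose that $H$ has exact dilation and that $\dim_KH$ is at most countable. Then, for every right $H_{par}$-module $M$,
\[
H^\bullet_{par}(H,M)\cong H^\bullet\big(H,\Hom_{H_{par}}(\Lambda(H_{par}),M)\big).
\]
Furthermore, $cd^{par}(H)=cd(H)$.
\end{theorem}
\begin{proof}
We first show that $\Lambda(H_{par})=Re$ is a projective right $H_{par}$-module. Let $y_1,y_2,\dots$ span $J=IH$. Set $u_0=0$, and use Theorem~\ref{t:criterion}(c) to choose $u_n\in I$ with $u_ny=y$ for all $y\in\{y_1,\dots,y_n,u_1,\dots,u_{n-1}\}$. For $y\in J$ we have $(u_n-u_{n-1})y=0$ for almost all $n$, and
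\[
y=\sum_{n\geq1}(u_n-u_{n-1})y=\sum_{n\geq1}u_{n+1}(u_n-u_{n-1})y.
\]
Write $u_{n+1}=\sum_ja_{nj}b_{nj}$ with $a_{nj}\in Re$ and $b_{nj}\in eR$. The elements $a_{nj}$ and the maps $y\mapsto b_{nj}(u_n-u_{n-1})y$ from $Re$ to $eRe$ form a dual basis of $Re$.

Let $Q_\bullet\to K$ be a projective resolution of right $H$-modules. Since $Re$ is free over $H$ and projective over $H_{par}$, the complex $Q_\bullet\otimes_HRe$ is a projective resolution of $K\otimes_HRe=A$. This gives $cd^{par}(H)\leq cd(H)$, and the tensor-hom adjunction gives the stated isomorphism.

Finally, let $X$ be a right $H$-module, viewed as a right $H_{par}$-module through $[h]\mapsto h$. Regard $H$ as an $R$-module on which $e$ acts as the identity. By \eqref{eq:mu}, $Re\otimes_{H_{par}}H\cong H$ as $H$-bimodules. Hence
\[
\Hom_{H_{par}}(Re,X)\cong\Hom_H(Re\otimes_{H_{par}}H,X)\cong X.
\]
Thus $H^\bullet_{par}(H,X)\cong H^\bullet(H,X)$, and $cd(H)\leq cd^{par}(H)$.
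\end{proof}

\subsection{Hopf algebras with exact dilation}

For a subcoalgebra $C\subseteq H$, let $I_C$ be the span of the elements $h\cdot a$ with $h\in C$ and $a\in A=eB$. As in \cite{BHV}, the coradical filtration reduces matters to the coradical $C_0$ of $C$.

\begin{lemma}\label{l:coradical}
The subspace $I_C$ is an ideal of $B$, and $I_C=(C\cdot e)B=B(C\cdot e)=I_{C_0}$. In particular, $I=(H_0\cdot e)B$.
\end{lemma}
\begin{proof}
Let $h\in C$, $a\in A$ and $b\in B$. The identities
\[
(h\cdot a)b=h_1\cdot\big(a\,(S(h_2)\cdot b)\big),\qquad b(h\cdot a)=h_2\cdot\big((S^{-1}(h_1)\cdot b)\,a\big)
\]
show that $I_C$ is an ideal. Since $h\cdot a=(h_1\cdot e)(h_2\cdot a)=(h_1\cdot a)(h_2\cdot e)$, it is generated by $C\cdot e$ on either side. The map $C\to B/I_{C_0}$, $h\mapsto h\cdot e$, is idempotent for the convolution product and vanishes on $C_0$. Its $(n+1)$-st power therefore vanishes on the term $C_n$ of the coradical filtration. Hence the map is zero, and $I_C=I_{C_0}$.
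\end{proof}

It follows that $H$ has exact dilation if and only if
\begin{equation}\label{eq:units}
\text{for each finite }X\subseteq H\text{ there is }u\in I\text{ with }u(h\cdot e)=h\cdot e\text{ for all }h\in X,
\end{equation}
and that it is enough to consider subsets $X$ of the coradical $H_0$.

For a finite group $W$, let $K^W$ denote the Hopf algebra of functions on $W$.

\begin{lemma}\label{l:graded}
Let $H'\cong K^W$ be a Hopf subalgebra of $H$. Then $I$ contains an $H'$-invariant central idempotent $f$ of $B$ with $fe=e$.
\end{lemma}
\begin{proof}
The action of $H'$ is a grading $B=\bigoplus_{w\in W}B_w$, and $B_1$ is the subalgebra of invariants. Write $e=\sum_we_w$, so that the $e_w$ span $H'\cdot e$. Let $F$ be the span of all nonempty words in the $e_w$, and put $F_1=F\cap B_1$. An element of $B_1$ commutes with $e$, hence with each $e_w$. Thus $F_1$ is central in $F$, and $F$ is a module over the commutative ring $K+F_1$.

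Let $n=|W|$, and consider a word $e_{w_1}\cdots e_{w_r}$ with $r>n$. Two of the elements $1,w_1,w_1w_2,\dots,w_1\cdots w_n$ coincide. So the word has a nonempty proper subword of consecutive letters that lies in $F_1$, and this subword can be moved to the front. It follows that the words of length at most $n$ generate $F$ over $K+F_1$, and that $F^{n+1}\subseteq F_1F$. Since $e=e^{n+1}$, each $e_w$ belongs to $F^{n+1}$. Therefore $F=F_1F$.

By Nakayama's lemma there is $f\in F_1$ with $(1-f)F=0$. Then $f$ is a two-sided identity element of the ideal $I_{H'}=(H'\cdot e)B=B(H'\cdot e)$. Hence $f^2=f$, $fe=e$, and $fb=fbf=bf$ for all $b\in B$.
\end{proof}

\begin{proposition}\label{p:permanence}
\leavevmode
\begin{enumerate}[(i)]
\item For a field extension $K\subseteq K'$, $H$ has exact dilation if and only if $H\otimes K'$ does.
\item If every finite subset of $H_0$ lies in a Hopf subalgebra with exact dilation, then $H$ has exact dilation.
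\item Let $H'\cong K^W$ be a normal Hopf subalgebra of $H$. If $\overline H=H/H(H')^+$ has exact dilation, then so does $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The constructions of $B$ and $I$ commute with extension of scalars, and it suffices to test \eqref{eq:units} for $H\otimes K'$ on finite subsets of $H$. For such a subset, \eqref{eq:units} is a system of linear equations in $u$ defined over $K$.

(ii) For a Hopf subalgebra $H'$, the universal map $B(H')\to B(H)$ sends $I(H')$ into $I(H)$. It carries a solution of \eqref{eq:units} for $X\subseteq H'$ to a solution for $H$.

(iii) Let $B^{H'}$ be the subalgebra of $H'$-invariants of $B$. For $y\in H'$ and $h\in H$ we have $yh=h_1(S(h_2)yh_3)$. By normality, $B^{H'}$ is $H$-stable, and so it is an $\overline H$-module algebra. Let $f$ be as in Lemma~\ref{l:graded}. The map $B(\overline H)\to B^{H'}$ determined by $f$ sends $I(\overline H)$ into $I$. Given a finite set $X\subseteq H$, choose a finite-dimensional subcoalgebra $C\supseteq X$. By the hypothesis on $\overline H$, there is $u\in I$ with $u(h\cdot f)=h\cdot f$ for all $h\in C$. Since $h\cdot e=h\cdot(fe)=(h_1\cdot f)(h_2\cdot e)$, this $u$ satisfies \eqref{eq:units}.
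\end{proof}

\begin{theorem}\label{t:positive}
Over any field, the following Hopf algebras have exact dilation:
\begin{enumerate}[(i)]
\item pointed Hopf algebras;
\item cocommutative Hopf algebras;
\item Hopf algebras with a normal Hopf subalgebra $K^W$, for a finite group $W$, such that the quotient is pointed;
\item the coordinate ring $\OO(G)$ of a smooth affine algebraic group $G$ with $G^0$ solvable.
\end{enumerate}
Consequently, $H^{par}_\bullet(H,M)\cong H_\bullet(H,D(M))$ for all of them, and Theorem~\ref{t:cohomology} applies to those of at most countable dimension.
\end{theorem}
\begin{proof}
If $H$ is pointed, it suffices to check \eqref{eq:units} for a finite set $X$ of grouplike elements. These act on $B$ by automorphisms, so the $g\cdot e$ are central idempotents, and we may take $u=1-\prod_{g\in X}(1-g\cdot e)$. This proves (i), and (iii) follows from Proposition~\ref{p:permanence}(iii).

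For (ii) and (iv) we may assume that $K$ is algebraically closed, by Proposition~\ref{p:permanence}(i). Then a cocommutative Hopf algebra is pointed. In case (iv), take $W=G/G^0$ in (iii). The quotient is $\OO(G^0)$, which is pointed by the Lie--Kolchin theorem.
\end{proof}

\section{Partial representations from category $\OO$}

\subsection{Block projections}

Let $U$ be a Hopf algebra with a Hopf pairing $\langle\,,\rangle:U\otimes H\to K$. Then $U$ is an $H$-module algebra under $h\cdot u=u_1\langle u_2,h\rangle$. We cannot use central idempotents of $U$, because $U(\slt)$ has none other than $0$ and $1$. The next lemma shows that it is enough to have them locally.

\begin{lemma}\label{l:local}
Let $N$ be a $U\#H$-module, and let $T$ be a $U$-linear projection on $N$. Suppose that on each finite subset of $N$ the map $T$ agrees with the action of some element of $U$. Then $T$ satisfies the $c$-condition. For the resulting $R$-module structure, every $U$-submodule of $N$ is a $B$-submodule.
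\end{lemma}
\begin{proof}
Fix $h\in H$ and $n\in N$. Write $h_1\otimes h_2$ as a finite sum, and choose $u\in U$ that agrees with $T$ on the finitely many vectors $S(h_2)n$ and $S(h_2)Tn$. In $U\#H$ we have $h_1uS(h_2)=h\cdot u\in U$. Hence
\[
T_hn=(h\cdot u)n\qquad\text{and}\qquad T_hTn=(h\cdot u)Tn=T\big((h\cdot u)n\big)=TT_hn.
\]
The second equation is the $c$-condition. The first shows that $T_h$ preserves $U$-submodules.
\end{proof}

For a $U$-module $Y$, put
\[
\Ind(Y):=(U\#H)\otimes_UY=H\otimes Y.
\]
This is an exact functor. Here $H$ acts by left multiplication on the first factor, and
\[
u(h\otimes y)=(u_2\rightharpoonup h)\otimes u_1y,\qquad\text{where }u\rightharpoonup h:=\langle u,S^{-1}(h_1)\rangle h_2.
\]
We always regard $H$ as a $U$-module through $\rightharpoonup$. It is a union of finite-dimensional submodules, and $\Ind(Y)\cong Y\otimes H$ as $U$-modules.

\begin{lemma}\label{l:double}
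The $U\#H$-module $\Ind(\Ind(Y))$ is a direct sum of copies of $\Ind(Y)$.
\end{lemma}
\begin{proof}
This is the usual Hopf--Galois isomorphism. Let $U\#H$ act on $\Ind(Y)\otimes H$ through the first factor only. The map $l\otimes y\mapsto(l_1\otimes y)\otimes l_2$ from $\Ind(Y)$ to $\Ind(Y)\otimes H$ is $U$-linear. It induces the $U\#H$-linear map
\[
\Ind(\Ind(Y))\to\Ind(Y)\otimes H,\qquad h\otimes l\otimes y\mapsto(hl_1\otimes y)\otimes l_2,
\]
whose inverse is $(h\otimes y)\otimes l\mapsto hS(l_1)\otimes l_2\otimes y$.
\end{proof}

\subsection{A partial module with homology in all positive degrees}

In this subsection $U$ is one of the following Hopf algebras, with its standard generators and with the indicated central element $\Omega$:
\begin{itemize}
\item $U=U(\slt)$, where $\operatorname{char}K=0$, and $\Omega=4\mathsf{FE}+(\mathsf H+1)^2$;
\item $U=U_q(\slt)$, where $q\in K^\times$ is not a root of unity, and $\Omega=(q-q^{-1})^2\mathsf{FE}+q\mathsf K+q^{-1}\mathsf K^{-1}-2$.
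\end{itemize}
For $\lambda\in\mathbb Z$, let $V(\lambda)$ be the Verma module of highest weight $\lambda$, respectively $q^\lambda$. We use three standard facts; see \cite[Chapters 1 and 3]{Hum} and \cite[Chapter 2]{JanQ}.
\begin{enumerate}[(V1)]
\item $\Omega$ acts on $V(\lambda)$ by the scalar $\omega(\lambda)=(\lambda+1)^2$, respectively $q^{\lambda+1}+q^{-\lambda-1}-2$. Thus $\omega(-1)=0$, and $\omega(\lambda)=\omega(\nu)$ if and only if $\lambda+1=\pm(\nu+1)$.
\item For $n\geq0$ there is an exact sequence $0\to V(-n-2)\to V(n)\to L(n)\to0$, where $L(n)$ is simple of dimension $n+1$.
\item $V(\lambda)\otimes L(n)$ has a filtration with successive quotients $V(\lambda+n),V(\lambda+n-2),\dots,V(\lambda-n)$, the first of which is a submodule. This is the tensor identity for induction from the Borel subalgebra.
\end{enumerate}

\begin{theorem}\label{t:negative}
Suppose that $H$ has a Hopf pairing with $U$ for which the $U$-module $H$ is a direct sum of modules $L(n)$, and that $L(m)$ occurs for some $m\geq1$. Then there is a partial $H$-module $M$ with the following properties:
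\begin{enumerate}[(i)]
\item $\dim_KH_n^{par}(H,M)=m$ and $\Lambda_n(M)\cong H^{\oplus m}$ for every $n\geq1$;
\item there is an exact sequence $0\to M\to M'\to M\to0$ of partial modules such that the complex $D(M)\to D(M')\to D(M)$ has homology $H^{\oplus m}$ in the middle.
\end{enumerate}
In particular, neither $D$ nor $\Lambda$ is exact, and $cd^{par}(H)=\infty$.
\end{theorem}
\begin{proof}
We divide the proof into four steps.

\textbf{Step 1.} \textit{The projection.} Let $\mathcal C$ be the category of $U\#H$-modules on which $\Omega$ acts locally finitely. It is closed under subquotients and direct sums. Each $N\in\mathcal C$ has a Fitting decomposition $N=N^0\oplus N^1$, with $\Omega$ locally nilpotent on $N^0$ and bijective on $N^1$. Let $T$ be the projection onto $N^0$. It is $U$-linear because $\Omega$ is central in $U$, and on each finite subset it agrees with a polynomial in $\Omega$. By Lemma~\ref{l:local}, $N$ is an $R$-module with $eN=N^0$. Morphisms of $\mathcal C$ commute with $T$, so they are $R$-linear.

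The $U$-module $\Ind(L(m-1))\cong L(m-1)\otimes H$ is a sum of finite-dimensional modules with composition factors $L(n)$, $n\geq0$. By (V1), $\Omega$ is bijective on it. Hence
\begin{equation}\label{eq:killed}
e\Ind(L(m-1))=0.
\end{equation}

\textbf{Step 2.} \textit{The singular Verma module.} Put $Z=V(-1)$. By (V1) and (V3), $\Ind(Z)\cong Z\otimes H$ belongs to $\mathcal C$. Its $U$-submodule $Z=1\otimes Z$ is a $B$-submodule by Lemma~\ref{l:local}, and $e$ acts on it as the identity because $\Omega Z=0$. So $Z$ is an $A$-module. The $R$-linear map $Re\otimes_AZ\to\Ind(Z)$, $r\otimes z\mapsto rz$, is the identity of $H\otimes Z$, by Proposition~\ref{p:corner}(i). By Lemma~\ref{l:double}, $\Ind(\Ind(Z))$ belongs to $\mathcal C$, and
\begin{equation}\label{eq:induced}
\Ind(\Ind(Z))\cong Re\otimes_AZ'
\end{equation}
as $R$-modules, where $Z'$ is a direct sum of copies of $Z$.

\textbf{Step 3.} \textit{Translation out of the wall.} Let $P$ be the generalized eigenspace of $\Omega$ on $Z\otimes L(m)$ for the eigenvalue $\omega(m-1)$. By (V1) and (V3) there is an exact sequence
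\[
0\to V(m-1)\to P\to V(-m-1)\to0.
\]
Using (V2), define a $U$-linear endomorphism $x$ of $P$ as the composite
\[
P\twoheadrightarrow V(-m-1)\hookrightarrow V(m-1)\hookrightarrow P.
\]
Then $\ker x=V(m-1)$, and therefore
\begin{equation}\label{eq:x}
x^2=0,\qquad\ker x/\im x\cong L(m-1).
\end{equation}
The $U$-module $P$ is a direct summand of $Z\otimes L(m)$, hence of $Z\otimes H\cong\Ind(Z)$. So $N:=\Ind(P)$ is a direct summand of the $R$-module \eqref{eq:induced}. Put $M'=eN$. By Lemmas~\ref{l:induced} and~\ref{l:dilation},
\begin{equation}\label{eq:acyclic}
\Lambda(M')\cong D(M')\cong N,\qquad\Lambda_n(M')=0=H_n^{par}(H,M')\quad(n\geq1),
\end{equation}
and the isomorphisms are compatible with endomorphisms of $N$.

\textbf{Step 4.} \textit{A periodic resolution.} Let $\xi$ be the restriction of $\Ind(x)$ to $M'$. Both $\Ind$ and multiplication by $e$ are exact, so \eqref{eq:x} and \eqref{eq:killed} give $\ker\xi=\im\xi$. Put $M=\im\xi$. We obtain an exact sequence $0\to M\to M'\to M\to0$ and a resolution
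\[
\cdots\overset{\xi}{\to}M'\overset{\xi}{\to}M'\overset{\xi}{\to}M'\to M\to0.
\]
By \eqref{eq:acyclic}, this resolution computes both $\Lambda_\bullet(M)$ and $H^{par}_\bullet(H,M)$. The functor $\Lambda$ turns it into the complex with terms $H\otimes P$ and differentials $1\otimes x$. The functor $H_0^{par}(H,-)=K\otimes_H\Lambda(-)$ turns it into
\[
\cdots\overset{x}{\to}P\overset{x}{\to}P\overset{x}{\to}P.
\]
By \eqref{eq:x}, for every $n\geq1$ we get
\[
\Lambda_n(M)\cong H\otimes L(m-1),\qquad H_n^{par}(H,M)\cong L(m-1).
\]
This proves (i), since $\dim L(m-1)=m$.

Finally, $D$ preserves injections and surjections, and $D(\xi)$ corresponds to $\Ind(x)$ under \eqref{eq:acyclic}. Hence the image of $D(M)\to D(M')$ is $\Ind(\im x)$, while the kernel of $D(M')\to D(M)$ is $\Ind(\ker x)$. The quotient is $H\otimes L(m-1)$, which proves (ii).
\end{proof}

\begin{example}\label{e:examples}
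In characteristic zero, the hypothesis of Theorem~\ref{t:negative} holds for every pairing with $U(\slt)$ such that $\langle\slt,H\rangle\neq0$. Indeed, the $\slt$-module $H$ is then nontrivial, and it is semisimple by Weyl's theorem. Thus the theorem applies to:
\begin{enumerate}[(i)]
\item $H=\OO(SL_2)$, with $m=1$. Here $H_n^{par}(H,M)\cong K$ for all $n\geq1$, although $cd(H)=3$.
\item Every Hopf algebra with a nontrivial morphism to $\OO(SL_2)$. Over $\mathbb C$, this includes the Hopf algebras of the free quantum groups $U_n^+$, $n\geq2$, and $O_n^+$, $n\geq3$, which map onto $\OO(GL_n)$ and $\OO(O_n)$.
\end{enumerate}
The theorem also applies to the quantized coordinate ring $\OO_q(G)$ of a nontrivial simply connected semisimple group, when $q$ is not a root of unity. For this, restrict its pairing with $U_q(\mathfrak g)$ to the Hopf subalgebra attached to a simple root.
\end{example}

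\subsection{Positive characteristic}

In characteristic $p$, the Steinberg blocks of the Frobenius kernels take the place of the Casimir element.

\begin{proposition}\label{p:charp}
Let $K$ be algebraically closed of characteristic $p>0$, and let $G$ be an affine group scheme with a nontrivial homomorphism $SL_2\to G$. Then $H=\OO(G)$ does not have exact dilation.
\end{proposition}
\begin{proof}
Let $U$ be the distribution algebra of $SL_2$, paired with $H$ through $H\to\OO(SL_2)$. Then $U=\bigcup_rU_r$, where $U_r$ is the finite-dimensional distribution algebra of the $r$-th Frobenius kernel. Let $Z=Uz$ be the Verma module with highest weight vector $z$ of weight $-1$. We use the following facts from \cite[II.3.18 and II.10.2]{JanA}. The Steinberg module $St_r$ is a simple, projective and injective $U_r$-module of dimension $p^r$. It is isomorphic to $U_rz$. For $s\leq r$, its restriction to $U_s$ is a direct sum of copies of $St_s$.

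Thus $St_r$ is the only indecomposable module in its block. Let $f_r\in U_r$ be the idempotent of this block. The connected group $SL_2$ acts on $U_r$ by conjugation and fixes its finitely many central idempotents, so $f_r$ is central in $U$. The facts above give $f_sf_r=f_r$ for $s\leq r$. They also show that every $f_r$ acts as the identity on $Z$, and that $f_r$ kills all modules of dimension less than $p^r$.

Let $\mathcal C$ be the category of $U\#H$-modules in which each sequence $(f_rn)_r$ is eventually constant, and define $Tn$ as its eventual value. This category is closed under subquotients and direct sums. By Lemma~\ref{l:local} its objects are $R$-modules, and its morphisms are $R$-linear. If $Y\subseteq H$ is a finite-dimensional $U$-submodule, then $Z\otimes Y$ has finite-dimensional weight spaces, and the decreasing idempotents $f_r$ stabilize on each of them. Hence $\Ind(Z)\in\mathcal C$. Since $eZ=Z$ and $\Ind(Z)=HZ$, Lemma~\ref{l:double} shows that $N=\Ind(\Ind(Z))$ belongs to $\mathcal C$ and satisfies $IN=N$.

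The rational $SL_2$-module $H$ is nontrivial, so we can choose $Y$ with largest weight $m\geq1$. Then $Z\otimes Y$ has largest weight $m-1\geq0$. It therefore has a nonzero finite-dimensional subquotient $L$, the simple module of that highest weight. So $\Ind(L)$ is a nonzero subquotient of $N$. It is a union of finite-dimensional $U$-modules, hence it is killed by $e$, and therefore by $I$. If $I$ had left local units, we would have $n\in In$ for every element of $N$, and so for every element of $\Ind(L)$. This is a contradiction, and Theorem~\ref{t:criterion} completes the proof.
\end{proof}

\begin{corollary}\label{c:reductive}
Let $G$ be a smooth affine algebraic group over any field, with $G^0$ reductive. Then $\OO(G)$ has exact dilation if and only if $G^0$ is a torus. In particular, the dilation functor of $\OO(SL_2)$ is never exact.
\end{corollary}
\begin{proof}
By Proposition~\ref{p:permanence}(i) we may assume that $K$ is algebraically closed. If $G^0$ is a torus, apply Theorem~\ref{t:positive}(iv). Otherwise, any root gives a nontrivial homomorphism $SL_2\to G$, and we apply Example~\ref{e:examples} or Proposition~\ref{p:charp}.
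\end{proof}

\subsection{Commutative Hopf algebras}

Let $\operatorname{char}K=0$. A commutative Hopf algebra $H=\OO(G)$ is the directed union of its finitely generated Hopf subalgebras $\OO(G_i)$. The $G_i$ are smooth affine algebraic groups, which we call the \textbf{algebraic quotients} of $G$.

\begin{lemma}\label{l:levi}
Suppose that $K$ is algebraically closed and that some $G_i^0$ is not solvable. Then $H$ has a Hopf pairing with $U(\slt)$ such that $\langle\slt,H\rangle\neq0$.
\end{lemma}
\begin{proof}
Let $\mathfrak g_j$ be the Lie algebra of $G_j$. The transition maps between the $\mathfrak g_j$ are surjective. So $C=\varinjlim\mathfrak g_j^*$ is a Lie coalgebra which is the union of its subcoalgebras $\mathfrak g_j^*$, and $C^*$ is the Lie algebra of primitive elements of the finite dual $H^\circ$. It suffices to find a nonzero Lie algebra map $\slt\to C^*$, or equivalently a nonzero Lie coalgebra map $C\to\slt^*$.

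Since $\mathfrak g_i$ is not solvable, it contains $\slt$, and this gives a nonzero map $\mathfrak g_i^*\to\slt^*$. By Zorn's lemma, extend it to a Lie coalgebra map on a subcoalgebra $C'$ beyond which it cannot be extended. For each $j$, the subcoalgebra $C'\cap\mathfrak g_j^*$ is dual to a quotient of $\mathfrak g_j$. By Levi's theorem, a homomorphism from $\slt$ to that quotient lifts to $\mathfrak g_j$. Hence our map extends to $C'+\mathfrak g_j^*$, and so $C'=C$.
\end{proof}

Combining Theorems~\ref{t:criterion}, \ref{t:cohomology}, \ref{t:positive} and~\ref{t:negative}, we arrive at our main result.

\begin{theorem}\label{t:main}
Let $H=\OO(G)$ be a commutative Hopf algebra over a field of characteristic zero. The following statements are equivalent:
\begin{enumerate}[(i)]
\item the dilation functor $D$ is exact;
\item the globalization functor $\Lambda$ is exact;
\item $H_\bullet^{par}(H,M)\cong H_\bullet(H,D(M))$, naturally in $M$;
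\item every algebraic quotient of $G$ has solvable identity component.
\end{enumerate}
If $G$ is an affine algebraic group, they are also equivalent to each of the following:
\begin{enumerate}[(i)]\setcounter{enumi}{4}
\item for every partial module $M$ there is some $H$-module $X$ with $H_n^{par}(H,M)\cong H_n(H,X)$ for all $n$;
\item $cd^{par}(H)<\infty$;
\item $cd^{par}(H)=\dim G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{t:positive}(iv) and Proposition~\ref{p:permanence}(ii) show that (iv) implies (i). By Theorem~\ref{t:criterion}, (i) is equivalent to (iii) and implies (ii).

Suppose that (iv) fails, and let $\overline K$ be an algebraic closure of $K$. By Lemma~\ref{l:levi} and Example~\ref{e:examples}, Theorem~\ref{t:negative} applies to $H\otimes\overline K$ and provides a module $M$ over $(H\otimes\overline K)_{par}=H_{par}\otimes\overline K$. We regard $M$ as an $H_{par}$-module. The modules $Y=Re$ and $Y=A$ are compatible with extension of scalars, and
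\[
\Tor_n^{H_{par}}(Y,M)\cong\Tor_n^{H_{par}\otimes\overline K}(Y\otimes\overline K,M).
\]
Therefore
\begin{equation}\label{eq:all}
\Lambda_n(M)\neq0\quad\text{and}\quad H_n^{par}(H,M)\neq0\qquad\text{for all }n\geq1.
\end{equation}
In particular (ii) fails. This proves the equivalence of (i)--(iv).

Now let $G$ be algebraic. The local ring of $G$ at the identity is regular of dimension $\dim G$, so $cd(H)=\dim G$. If (i)--(iv) hold, then (v) follows from (iii), while (vi) and (vii) follow from Theorem~\ref{t:cohomology}. If they fail, then \eqref{eq:all} rules out (vi) and (vii). It also rules out (v), because $H_n(H,X)=0$ for every $X$ when $n>\dim G$.
\end{proof}

\begin{remark}
In positive characteristic, Theorem~\ref{t:positive} and Proposition~\ref{p:charp} decide the exactness of $D$ for smooth groups that have solvable identity component or that receive a nontrivial homomorphism from $SL_2$ over $\overline K$. Levi subgroups need not exist in that setting, and we do not know whether the equivalence of (i) and (iv) persists for all smooth groups.
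\end{remark}

\end{document}
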